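\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\node}{H^\infty_{\mathrm{node}}}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{Boundary representations from perturbations of the Szeg\H{o} kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\node$ be the algebra of bounded analytic functions on the unit disc with $f(0)=f(\lambda)$, and let $I_F$ be the ideal of functions vanishing on a finite set $F$. Ben Ayun and Shamovich found a value of $\lambda$ and four nodes for which $C^*_e(\node/I_F)$ is infinite-dimensional. We give a short proof that applies to every $\lambda\neq0$ and every set of at least four nodes avoiding $0$ and $\lambda$. Dilation maximality is reduced to a rank condition, which has to be checked only for the Szeg\H{o} kernel. We also give a short proof of their embedding of $\node/I_F$ into the matrices over Brown's noncommutative Grassmannian.
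\end{abstract}

\maketitle

\section{Introduction}

Let $F=\{z_1,\ldots,z_n\}$ be a set of $n$ points in the unit disc $\D$. By Pick's theorem, a single kernel, the Szeg\H{o} kernel $(1-z\overline{w})^{-1}$, decides which functions on $F$ extend to the unit ball of $H^\infty$. In Sarason's formulation \cite{Sarason}, the quotient of $H^\infty$ by the functions vanishing on $F$ acts isometrically on the span of the $n$ kernel functions at the nodes.

Other algebras require families of kernels. Abrahamse \cite{Abrahamse} found such families for multiply connected domains. Davidson, Paulsen, Raghupathi, and Singh \cite{DPRS} treated the constraint $f'(0)=0$, and Raghupathi \cite{Raghupathi} treated the algebras $\C+BH^\infty$ with $B$ inner. Arveson's boundary representations \cite{Arveson} and the $C^*$-envelope \cite{Hamana} indicate how much of a family is really needed. For three or more nodes in an annulus, McCullough and Paulsen \cite{MP} showed that the envelope of the quotient is $M_n(C(\T))$. The envelopes computed in \cite{DPRS,Raghupathi}, where $F$ contains constrained points, are matrix algebras.

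Ben Ayun and Shamovich \cite{BS} studied, for $0\neq\lambda\in\D$, the algebra
\[
\node=\{f\in H^\infty \mid f(0)=f(\lambda)\}
\]
and its ideal $I_F$ of functions vanishing on $F$. Their main theorem states that for $\lambda=1/\sqrt2$ there are four nodes, different from $0$ and $\lambda$, such that $C^*_e(\node/I_F)$ is infinite-dimensional. They obtain inequivalent boundary representations parametrized by a circle with finitely many points removed. Their proof imposes five conditions on the nodes, analyzes extensions and coextensions through block matrices, and verifies the conditions in one example by explicit computation. In Section~\ref{sec:boundary}, we prove the theorem with no special choice of $\lambda$ or $F$.

\begin{thmA}[Theorem \ref{thm:main}]\label{thm:A}
Let $0\neq\lambda\in\D$ and let $F\subset\D\setminus\{0,\lambda\}$ consist of $n\geq4$ points. Then $\node/I_F$ has pairwise unitarily inequivalent $n$-dimensional boundary representations parametrized by a cofinite subset of $\R$. In particular, $C^*_e(\node/I_F)$ is infinite-dimensional.
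\end{thmA}

The representations are those of \cite{BS}. The idea of restricting their dilations by means of the defect operators of Blaschke products of degrees two and three also comes from \cite{BS}, where it is adapted from McCullough's work on the annulus \cite{McCullough}. Two observations remove the computations. First, counting dimensions with the minimal idempotents of the quotient turns dilation maximality into a lower bound on the ranks of a few matrices. Second, the family contains a rescaled Szeg\H{o} kernel. For that kernel, the bound says only that four prescribed zeroes impose four conditions on a polynomial. The matrices are rational in the parameter, so the bound then holds with finitely many exceptions.

Section~\ref{sec:cover}, which is independent of Section~\ref{sec:boundary}, gives a short proof of the other principal result of \cite{BS}. Here $G_2^{nc}$ denotes Brown's noncommutative Grassmannian \cite{Brown}.

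\begin{thmA}[Theorem \ref{thm:cover}]\label{thm:B}
For every set $F\subset\D\setminus\{0,\lambda\}$ of $n$ points, there is a completely isometric homomorphism $\Gamma\colon\node/I_F\to M_n(G_2^{nc})$.
\end{thmA}

Neither proof uses a result of \cite{BS} or a distance formula. From dilation theory we need only the theorems of Arveson and Stinespring and, for Theorem~\ref{thm:B}, the Wold decomposition.

\section{A family of kernels for $\node$}\label{sec:kernels}

Fix $0\neq\lambda\in\D$ and $F=\{z_1,\ldots,z_n\}\subset\D\setminus\{0,\lambda\}$, and put
\[
B(z)=z\,\frac{z-\lambda}{1-\overline{\lambda}z},\qquad \cA=\node/I_F .
\]
Then $\node=\C+BH^\infty$. With the quotient matrix norms, $\cA$ is a unital operator algebra \cite[Proposition 2.3.4]{BLM}. By a \emph{representation} of $\cA$ we mean a unital completely contractive homomorphism into the bounded operators on a Hilbert space.

Since $B$ has no zeroes in $F$, every function on $F$ is the restriction of $Bp$ for some polynomial $p$. We therefore identify $\cA$ with the algebra of all functions on $F$, and use the same letter for a function and its class. Let $e_\ell\in\cA$ be the indicator function of $z_\ell$, and let $D_f=\operatorname{diag}(f(z_1),\ldots,f(z_n))$.

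For $t\in\R$, consider the hyperplane
\[
H^2_t=\{g\in H^2\mid g(0)=t\,g(\lambda)\}.
\]
It contains $BH^2$ and is invariant under $\node$. Its orthogonal complement in $H^2$ is spanned by the unit vector
\[
v_t(z)=c_t\Big(1-\frac{t}{1-\overline{\lambda}z}\Big),\qquad
c_t=\Big(1-2t+\frac{t^2}{1-|\lambda|^2}\Big)^{-1/2}.
\]
Hence its reproducing kernel is
\begin{equation}\label{eq:kernel}
k_t(z,w)=\frac{1}{1-z\overline{w}}-v_t(z)\overline{v_t(w)}.
\end{equation}
The functions $k_{t,i}=k_t(\cdot,z_i)$ are linearly independent, because the elements of $BH^2$ take arbitrary values on $F$. Let $\cM_t$ be their span and $K_t=[k_t(z_i,z_j)]$ their Gram matrix.

For $f\in\node$, let $M_f$ be multiplication by $f$ on $H^2_t$. Since $M_f^*k_{t,i}=\overline{f(z_i)}k_{t,i}$, the formula
\[
\rho_t(f)=P_{\cM_t}M_f|_{\cM_t}
\]
defines a representation of $\cA$, and $\rho_t(f)^*=M_f^*|_{\cM_t}$. In the basis $(k_{t,i})$, the operators $\rho_t(f)^*$ and $\rho_t(f)$ have the matrices
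\begin{equation}\label{eq:matrices}
D_f^*\qquad\text{and}\qquad K_t^{-1}D_fK_t,
\end{equation}
respectively. Their entries are rational functions of $t$ without real poles.

For a contraction $T$, write $N(T)=\ker(1-TT^*)$.

\begin{lem}\label{lem:defect}
Let $\varphi\in\node$ be a Blaschke product of degree $d$. Then $N(\rho_t(\varphi))=\cM_t\cap\varphi H^2_t$. Both $N(\rho_t(\varphi))$ and $N(\rho_t(\varphi)^*)$ have dimension at least $n-d$.
\end{lem}

\begin{proof}
A vector $g\in\cM_t$ lies in $N(\rho_t(\varphi))$ exactly when $\|M_\varphi^*g\|=\|g\|$. As $M_\varphi$ is an isometry, this means that $g\in\varphi H^2_t$. The space $\varphi H^2_t$ has codimension $d+1$ in $H^2$, hence codimension $d$ in $H^2_t$. This gives the first bound. The second follows because $TT^*$ and $T^*T$ are unitarily equivalent in finite dimensions.
\end{proof}

At $t=0$ we have $H^2_0=zH^2$ and $k_0(z,w)=z\overline{w}/(1-z\overline{w})$, a rescaled Szeg\H{o} kernel. By partial fractions,
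\begin{equation}\label{eq:model}
\cM_0=\{zp/q \mid p \text{ a polynomial},\ \deg p<n\},\qquad q(z)=\prod_{i=1}^n(1-\overline{z_i}z).
\end{equation}
The next lemma is the familiar complex symmetry of model operators; see \cite{GP}.

\begin{lem}\label{lem:conj}
There is an antiunitary involution $C$ of $\cM_0$ such that $C\rho_0(f)C=\rho_0(f)^*$ for all $f\in\node$.
\end{lem}

\begin{proof}
On the unit circle $\T$, put $Cg=z^{n+1}(\overline{q}/q)\,\overline{g}$. This is an antiunitary involution of $L^2(\T)$. It preserves $\cM_0$, since in \eqref{eq:model} it replaces $p$ by $z^{n-1}\overline{p(1/\overline{z})}$. For $g,h\in\cM_0$,
\[
\langle h,C\rho_0(f)Cg\rangle=\langle fCg,Ch\rangle=\langle fh,g\rangle=\langle\rho_0(f)h,g\rangle. \qedhere
\]
\end{proof}

\section{Boundary representations from a dimension count}\label{sec:boundary}

Throughout this section, $n\geq4$. Let $\rho$ be a representation of $\cA$ on $\cH$. A \emph{dilation} of $\rho$ is a representation $\sigma$ on a space containing $\cH$ such that $\rho=P_\cH\sigma(\cdot)|_\cH$. We call $\rho$ \emph{dilation maximal} if $\cH$ reduces every dilation. A \emph{boundary representation} is an irreducible $*$-representation of $C^*_e(\cA)$ that is the only unital completely positive (ucp) extension of its restriction to $\cA$.

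It is well known \cite{MS,DM} that an irreducible dilation maximal $\rho$ extends to a boundary representation. We recall the reason. By Arveson's extension theorem, $\rho$ has a ucp extension to $C^*_e(\cA)$. By Stinespring's theorem, any such extension is the compression to $\cH$ of a $*$-representation $\pi$. Since $\pi|_\cA$ dilates $\rho$, the space $\cH$ reduces $\pi(\cA)$, and hence reduces $\pi$. So the extension is a $*$-representation, and is therefore determined by $\rho$.

\begin{thm}\label{thm:main}
For all but finitely many $t\in\R$, the representation $\rho_t$ extends to a boundary representation, and these are pairwise unitarily inequivalent. In particular, $C^*_e(\cA)$ is infinite-dimensional.
\end{thm}

We first treat irreducibility and inequivalence, and then maximality.

\begin{prop}\label{prop:inequiv}
The representations $\rho_t$, $t\neq0$, are irreducible and pairwise unitarily inequivalent.
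\end{prop}

\begin{proof}
Let $s,t\neq0$, and let $U\colon\cM_s\to\cM_t$ be a unitary intertwining $\rho_s$ and $\rho_t$. It suffices to show that $s=t$ and $U$ is scalar, since the commutant of $C^*(\rho_t(\cA))$ is spanned by its unitaries.

The range of $\rho_t(e_i)^*$ is $\C k_{t,i}$, so $Uk_{s,i}=\overline{d_i}\,k_{t,i}$ for some $d_i\neq0$. Thus $K_s=DK_tD^*$ with $D=\operatorname{diag}(d_1,\ldots,d_n)$. The matrices $L_t=[(1-z_i\overline{z_j})k_t(z_i,z_j)]$ then satisfy $L_s=DL_tD^*$. By \eqref{eq:kernel},
\[
L_t=W_t\operatorname{diag}(1,-1,1)\,W_t^*,
\]
where the three columns of $W_t$ are the restrictions of $1$, $v_t$, $zv_t$ to $F$. For $t\neq0$, these three functions form a basis of the space
\[
\mathcal{R}=\{p/(1-\overline{\lambda}z)\mid\deg p\leq2\}.
\]
Hence $W_t$ has rank $3$, and $\ran L_t=\mathcal{R}|_F$. The same holds for $s$, so $D$ preserves $\mathcal{R}|_F$.

Consequently, there are polynomials $p_0,p_1,p_2$ of degree at most $2$ with $p_j(z_i)=d_iz_i^j$. The polynomials $zp_0-p_1$ and $zp_1-p_2$ have degree at most $3$ and at least four zeroes, so they vanish. Then $p_2=z^2p_0$, which forces $p_0$ to be a constant $d$. Now $K_s=|d|^2K_t$, that is,
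\[
(1-|d|^2)\Big[\frac{1}{1-z_i\overline{z_j}}\Big]
=\big[v_s(z_i)\overline{v_s(z_j)}\big]-|d|^2\big[v_t(z_i)\overline{v_t(z_j)}\big].
\]
The Szeg\H{o} matrix has rank $n$, while the right-hand side has rank at most $2$. So $|d|=1$, and $v_s$, $v_t$ are proportional on $F$. Their numerators $1-s-\overline{\lambda}z$ and $1-t-\overline{\lambda}z$ are then proportional polynomials. Hence $s=t$ and $U$ is the scalar $\overline{d}$.
\end{proof}

The following criterion handles extensions and coextensions at once.

\begin{lem}\label{lem:criterion}
Let $\rho$ be a representation of $\cA$ on an $n$-dimensional space $\cH$. Suppose that for each $\ell$ there are contractions $a,b\in\cA$ vanishing at $z_\ell$ such that both
\[
N(\rho(a))+N(\rho(b))\qquad\text{and}\qquad N(\rho(a)^*)+N(\rho(b)^*)
\]
have dimension at least $n-1$. Then $\rho$ is dilation maximal.
\end{lem}

\begin{proof}
Let $\sigma$ be a dilation of $\rho$. Fix $\ell$ and the corresponding $a,b$. If $\xi\in N(\rho(a))$, then $\sigma(a)\rho(a)^*\xi$ has norm at most $\|\xi\|$, and its projection onto $\cH$ is $\xi$. It must therefore equal $\xi$. Since $e_\ell a=0$, we get $\sigma(e_\ell)\xi=0$. The same applies to $b$. So $\sigma(e_\ell)$ annihilates a subspace of $\cH$ of dimension $n-1$, and $\dim\sigma(e_\ell)\cH\leq1$.

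As $e_1+\cdots+e_n=1$, we have
\[
\cH\subseteq\sigma(e_1)\cH+\cdots+\sigma(e_n)\cH .
\]
The right-hand side has dimension at most $n$, so equality holds. Thus $\cH$ is invariant under every $\sigma(e_\ell)$, and hence under $\sigma(\cA)$. The same argument with every operator replaced by its adjoint shows that $\cH$ is invariant under $\sigma(\cA)^*$.
\end{proof}

\begin{prop}\label{prop:maximal}
For all but finitely many $t\in\R$, the representation $\rho_t$ is dilation maximal.
\end{prop}

\begin{proof}
Fix $\ell$ and consider
\[
\varphi=\frac{B-B(z_\ell)}{1-\overline{B(z_\ell)}B},\qquad
\psi=B\,\frac{z-z_\ell}{1-\overline{z_\ell}z}.
\]
These are Blaschke products in $\node$ of degrees $2$ and $3$, and both vanish at $z_\ell$. Put $S_t=\rho_t(\varphi)$, $T_t=\rho_t(\psi)$, and
\[
X_t=(1-S_tS_t^*)+(1-T_tT_t^*),\qquad Y_t=(1-S_t^*S_t)+(1-T_t^*T_t).
\]
The summands are positive, so $\ker X_t=N(S_t)\cap N(T_t)$ and $\ker Y_t=N(S_t^*)\cap N(T_t^*)$.

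Take $t=0$, and let $zp/q\in\ker X_0$, in the notation of \eqref{eq:model}. By Lemma~\ref{lem:defect}, $p$ is divisible in $H^2$ by both $\varphi$ and $\psi$. So $p$ vanishes at $0$, at $\lambda$, and at the two zeroes of $\varphi$, counted with multiplicity. The zeroes of $\varphi$ differ from $0$ and $\lambda$, because $\varphi(0)=\varphi(\lambda)=-B(z_\ell)\neq0$. Thus $p$ is a multiple of a fixed polynomial of degree $4$. Since $\deg p<n$ and $n\geq4$, we obtain $\dim\ker X_0\leq n-4$. Hence $X_0$ has rank at least $4$. By Lemma~\ref{lem:conj}, so does $Y_0=CX_0C$.

By \eqref{eq:matrices}, the matrices of $X_t$ and $Y_t$ are rational in $t$. Each has a $4\times4$ minor that is nonzero at $t=0$, and this minor has only finitely many zeroes. So for all but finitely many $t$, both kernels have dimension at most $n-4$. For such $t$, Lemma~\ref{lem:defect} gives
\[
\dim\big(N(S_t)+N(T_t)\big)\geq(n-2)+(n-3)-(n-4)=n-1,
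\]
and likewise for $N(S_t^*)+N(T_t^*)$. Discard the exceptional values of $t$ for $\ell=1,\ldots,n$, and apply Lemma~\ref{lem:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:inequiv} and \ref{prop:maximal}, after removing finitely many $t$, the $\rho_t$ are irreducible, dilation maximal, and pairwise inequivalent. They therefore extend to pairwise inequivalent boundary representations of $C^*_e(\cA)$. A finite-dimensional $C^*$-algebra has only finitely many irreducible representations up to equivalence.
\end{proof}

\begin{remark}
In the notation of \cite{BS}, the space $H^2_{\alpha,\beta}$ is $H^2_t$ with
\[
t=\frac{\alpha}{\alpha+|\lambda|(1-|\lambda|^2)^{-1/2}\beta}.
\]
So $t\in\R$ runs through their circle of real parameters $[\alpha:\beta]$, with one point omitted. Taking $\lambda=1/\sqrt2$ and their four nodes, Theorem~\ref{thm:main} recovers their family of boundary representations, again up to a finite set.
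\end{remark}

\section{The Grassmannian $C^*$-cover}\label{sec:cover}

In this section, $n\geq1$ is arbitrary. The algebra $G_2^{nc}$ is the universal unital $C^*$-algebra generated by the entries of a projection $[p_{ab}]_{a,b=1}^2$. Fix an orthonormal basis $g_1,g_2$ of $H^2\ominus BH^2$. Following \cite{BS}, define
\[
\Psi=\Big[\sum_{a,b=1}^2g_a(z_i)\,p_{ab}\,\overline{g_b(z_j)}\Big]_{i,j}
+\Big[\frac{B(z_i)\overline{B(z_j)}}{1-z_i\overline{z_j}}\Big]_{i,j}\in M_n(G_2^{nc}).
\]
The first summand is positive and the second is a positive definite scalar matrix. Hence $\Psi$ is positive and invertible.

\begin{thm}\label{thm:cover}
The homomorphism $\Gamma\colon\cA\to M_n(G_2^{nc})$ given by $\Gamma(f)=\Psi^{-1/2}D_f\Psi^{1/2}$ is completely isometric.
\end{thm}

We will dilate a completely isometric representation of $\cA$ and find it inside a representation of $\Gamma$. Dilating representations of a quotient is an established route to interpolation theorems; see \cite{JKM}. The description of invariant subspaces that we use follows \cite[Section 3]{Raghupathi}.

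Let $\cE$ be a Hilbert space, and identify $\cE\oplus\cE$ with $H^2(\cE)\ominus BH^2(\cE)$ by $(x_1,x_2)\mapsto g_1x_1+g_2x_2$. By universality, the formula
\[
\cL=\ran[\pi(p_{ab})]\oplus BH^2(\cE)
\]
is a bijection between the unital $*$-representations $\pi$ of $G_2^{nc}$ on $\cE$ and the closed subspaces $\cL$ with $BH^2(\cE)\subseteq\cL\subseteq H^2(\cE)$. Each such $\cL$ is invariant under $\node$. Let $\cM_\cL$ be the orthogonal complement in $\cL$ of the functions vanishing on $F$.

\begin{lem}\label{lem:Gamma}
If $\pi$ corresponds to $\cL$, then $\pi^{(n)}\circ\Gamma$ is unitarily equivalent to $f\mapsto P_{\cM_\cL}M_f|_{\cM_\cL}$.
\end{lem}

\begin{proof}
Let $R\colon\cL\to\cE^n$ be evaluation on $F$, so that $RM_f=D_fR$. The two summands of $\Psi$ give the reproducing kernels of the two summands of $\cL$ on $F$. Thus $RR^*=\pi^{(n)}(\Psi)$. The operator $V=(RR^*)^{-1/2}R$ is a coisometry with initial space $\cM_\cL$, and
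\[
VM_fV^*=(RR^*)^{-1/2}D_f(RR^*)^{1/2}=\pi^{(n)}(\Gamma(f)). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Applying Lemma~\ref{lem:Gamma} to a faithful $\pi$ shows that $\Gamma$ is completely contractive.

For the reverse inequality, let $\iota$ be a completely isometric representation of $\cA$ on $\cH$. Let $A(\D)$ be the disc algebra. The subalgebra $A_0=\C+BA(\D)$ of $C(\T)$ maps onto $\cA$ completely contractively. By the theorems of Arveson and Stinespring, there is a unitary $U$ on a space containing $\cH$ such that
\[
\iota(f)=P_\cH f(U)|_\cH\qquad(f\in A_0).
\]
We write $fx$ for $f(U)x$. Let $\cK$ and $\cK_0$ be the closed spans of $A(\D)\cH$ and $A_0\cH$, so that $B\cK\subseteq\cK_0\subseteq\cK$. By the Wold decomposition, $\cK=H^2(\cE)\oplus\cK_u$, where $U$ acts as the shift on the first summand and as a unitary on the second. Since $B\cK_u=\cK_u$, we have $\cK_0=\cL\oplus\cK_u$ for some closed subspace $\cL$ between $BH^2(\cE)$ and $H^2(\cE)$.

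We claim that $\cH\subseteq\cM_\cL$. If $f\in A_0$ vanishes on $F$, then $f\cH\perp\cH$. These $f$ form an ideal of $A_0$, so in fact $f\cK_0\perp\cH$. Let $\Theta$ be the Blaschke product with simple zeroes at $F$. Taking $f\in B\Theta A(\D)$, we see that $\cH$ is orthogonal to
\[
B\Theta\cK=B\Theta H^2(\cE)\oplus\cK_u .
\]
In particular, $\cH\subseteq\cL$. Now choose a polynomial $p$ with $Bp=1$ on $F$. If $g\in\cL$ vanishes on $F$, then
\[
g=(1-Bp)g+Bpg\in(1-Bp)\cK_0+B\Theta H^2(\cE),
\]
and both spaces on the right are orthogonal to $\cH$. This proves the claim.

By Lemma~\ref{lem:Gamma}, $\iota$ is unitarily equivalent to a compression of $\pi^{(n)}\circ\Gamma$, where $\pi$ corresponds to $\cL$. Hence $\|a\|=\|\iota^{(r)}(a)\|\leq\|\Gamma^{(r)}(a)\|$ for all $r$ and all $a\in M_r(\cA)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abrahamse} M.~B. Abrahamse, \emph{The Pick interpolation theorem for finitely connected domains}, Michigan Math. J. 26 (1979), 195--203.

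\bibitem{Arveson} W.~B. Arveson, \emph{Subalgebras of $C^*$-algebras}, Acta Math. 123 (1969), 141--224.

\bibitem{BS} G.~Ben Ayun and E.~Shamovich, \emph{Boundary representations from constrained interpolation}, J. Math. Anal. Appl., article 130012; arXiv:2501.11027.

\bibitem{BLM} D.~P. Blecher and C.~Le Merdy, \emph{Operator algebras and their modules: an operator space approach}, Oxford University Press, 2004.

\bibitem{Brown} L.~G. Brown, \emph{Ext of certain free product $C^*$-algebras}, J. Operator Theory 6 (1981), 135--141.

\bibitem{DPRS} K.~R. Davidson, V.~I. Paulsen, M.~Raghupathi, and D.~Singh, \emph{A constrained Nevanlinna--Pick interpolation problem}, Indiana Univ. Math. J. 58 (2009), 709--732.

\bibitem{DM} M.~A. Dritschel and S.~McCullough, \emph{Boundary representations for families of representations of operator algebras and spaces}, J. Operator Theory 53 (2005), 159--167.

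\bibitem{GP} S.~R. Garcia and M.~Putinar, \emph{Complex symmetric operators and applications}, Trans. Amer. Math. Soc. 358 (2006), 1285--1315.

\bibitem{Hamana} M.~Hamana, \emph{Injective envelopes of operator systems}, Publ. Res. Inst. Math. Sci. 15 (1979), 773--785.

\bibitem{JKM} M.~T. Jury, G.~Knese, and S.~McCullough, \emph{Agler interpolation families of kernels}, Oper. Matrices 3 (2009), 571--587.

\bibitem{McCullough} S.~McCullough, \emph{Isometric representations of some quotients of $H^\infty$ of an annulus}, Integral Equations Operator Theory 39 (2001), 335--362.

\bibitem{MP} S.~McCullough and V.~Paulsen, \emph{$C^*$-envelopes and interpolation theory}, Indiana Univ. Math. J. 51 (2002), 479--505.

\bibitem{MS} P.~S. Muhly and B.~Solel, \emph{An algebraic characterization of boundary representations}, Oper. Theory Adv. Appl. 104, Birkh\"auser, 1998, 189--196.

\bibitem{Raghupathi} M.~Raghupathi, \emph{Nevanlinna--Pick interpolation for $\C+BH^\infty$}, Integral Equations Operator Theory 63 (2009), 103--125.

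\bibitem{Sarason} D.~Sarason, \emph{Generalized interpolation in $H^\infty$}, Trans. Amer. Math. Soc. 127 (1967), 179--203.

\end{thebibliography}

\end{document}
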